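\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\LM}{\mathcal LM}
\newcommand{\CF}{\mathcal C}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\n}{\mathfrak n}

\begin{document}
\title{String topology operations of positive genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute, with rational coefficients, all the string topology operations parametrized by the homology of reduced Sullivan chord diagrams, for a class of homogeneous spaces containing the compact connected Lie groups and the odd spheres. If the cohomology of the manifold has $r$ generators, a non-zero operation of genus $g\geq1$ and homological degree $n$ exists if and only if $n\geq 2gr+r(r+1)/2$. In particular there are non-zero operations in every genus. They detect unstable homology classes of mapping class groups.
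\end{abstract}

\section{Introduction}

The loop product of M. Chas and D. Sullivan \cite{CS} is the operation attached to a pair of pants, and much of string topology consists in attaching operations to other surfaces. Let $M$ be a closed oriented manifold of dimension $d$, with free loop space $\LM$. Building on work of R. Cohen and V. Godin \cite{CG}, D. Chataur constructed in the main theorem of \cite{Ch} morphisms
$$\mu_{n,p,q}(g):H_n(\CF_{p,q}(g))\longrightarrow
\Hom\big(H_*(\LM^{p}),H_{*+(2-2g-p-q)d+n}(\LM^{q})\big).$$
Here $\CF_{p,q}(g)$, denoted there by $\overline{\mathcal{CF}^{\mu}_{p,q}(g)}$, is the space of reduced Sullivan chord diagrams of genus $g$ with $p$ inputs and $q$ outputs. That theorem does not say whether a single one of these morphisms is non-zero for $g>0$. Let us review what has been learned since.

\smallskip
\noindent - Larger spaces of operations have been built. V. Godin \cite{Go} and A. Kupers \cite{Ku} use the whole moduli space of surfaces. G. Drummond-Cole, K. Poirier and N. Rounds \cite{DPR} work at the chain level. A. Bianchi \cite{Bi} treats graph cobordisms and Poincar\'e duality spaces.

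\noindent - The computations in positive genus have been vanishing theorems. H. Tamanoi proved that the operations vanish for $n=0$ \cite{Ta1}. He also proved that Godin's operations vanish on the image of genus stabilization, and on some unstable classes of genus one \cite{Ta2}.

\noindent - Non-zero higher operations are known in two neighbouring theories. N. Wahl \cite{Wa} found some in every genus on a Hochschild model of $\LM$, with cycles lying in the harmonic compactification of moduli space. A. Lahtinen \cite{La} found many for classifying spaces in place of manifolds.

\noindent - The introduction of \cite{DPR} records that the status of the higher operations of Chataur and of Godin and Kupers is unclear. It asks for homology classes of moduli space which act non-trivially for some manifold, and notes that no unstable class had been found in this way. R. Hepworth \cite{He} asked for a description of the higher operations of a Lie group.

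\smallskip
In this paper we treat these two questions for the morphisms $\mu_{n,p,q}(g)$. Coefficients are rational unless otherwise stated. We say that $M$ is \emph{of odd type and rank $r$} if $M=G/K$, where $G$ is a compact connected Lie group, $K$ is a closed connected subgroup, $H^*(BG)\to H^*(BK)$ is onto, and $r=\operatorname{rank}G-\operatorname{rank}K\geq1$. Examples are the compact connected Lie groups, the odd spheres $U(m)/U(m-1)$, the complex and quaternionic Stiefel manifolds, and their products.

\medskip
\noindent{\bf Theorem:} {\it Let $M$ be of odd type and rank $r$, and set $R=r(r+1)/2$.

i) For $q\geq2$ we have $\mu_{n,p,q}(g)=0$.

ii) The morphism $\mu_{n,p,1}(g)$ is given by the closed formula of Theorem \ref{formula}. The operation of a class depends only on its image in the homology of the mapping class group $\Gamma_{g,p+1}$.

iii) Let $g\geq1$. If $n<2gr+R$, then $\mu_{n,p,1}(g)=0$ for all $p$.

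iv) Let $g\geq1$. If $n\geq 2gr+R$, then $\mu_{n,p,1}(g)\neq0$ for all $p>n+R$.}

\medskip
For an odd sphere, the first non-zero operations of genus $g$ therefore have degree exactly $2g+1$. A class of positive genus which acts non-trivially has non-zero and unstable image in $H_*(\Gamma_{g,p+1})$, and the homology of the prop of reduced diagrams needs new generators in every genus (section \ref{conseq}). To our knowledge, these are the first non-zero operations of positive genus on the loop homology of a manifold which come from families of non-degenerate surfaces.

The theorem concerns the operations of \cite{Ch}. Part iv) passes to any action of the homology of moduli space which extends them. The later constructions are expected to do so (see \cite{Bi}, \cite{DPR}), but we neither prove nor use this comparison.

In section 2 we recall the operations and introduce some cohomology classes of mapping class groups. Section 3 translates the intersection problem behind the operations into one about flat bundles, which gives i) and ii). In section 4 the classes are expressed by invariant forms on a nilpotent Lie group, and iii) follows from a theorem of B. Kostant. Section 5 builds families of diagrams out of configuration spaces of a surface and proves iv).

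\section{Chord diagrams}

\subsection{Recollections} We refer to \cite{CG} and \cite{Ch} for this section. We always assume $p,q\geq1$.

\subsubsection{Reduced diagrams}\label{arcs}
A reduced diagram $c$ is obtained from a marked metric Sullivan chord diagram by collapsing the trees attached to its incoming circles. Equivalently, it is a marked metric fat graph in which each edge has one incoming side and one outgoing side. Its thickening $\Sigma$ is the mapping cylinder of the parametrized boundary cycles. It is a surface of genus $g$ with $p+q$ boundary circles, each carrying a marked point.

We also use the usual dual description of fat graphs, as in \cite{KLP}. To each edge corresponds an arc crossing it, weighted by the length of the edge. A reduced diagram is then a weighted system of disjoint arcs in $\Sigma$, up to isotopy and diffeomorphism. The arcs avoid the marked points, run from the incoming to the outgoing boundary, and \emph{fill} $\Sigma$, that is to say cut it into discs. The topology is given by the weights, an arc of weight zero being erased.

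\subsubsection{A local system}
Let $Z\subset\partial\Sigma$ be the union of the $p$ incoming circles and the marked points $o_1,\dots,o_q$ of the outgoing circles. The group $\pi=\pi_1(\Sigma/Z)$ is free of rank
$$k=2g+p+2q-2,$$
and $V=H^1(\Sigma,Z)$ is the only non-zero cohomology group of the pair. Let $\Gamma=\Gamma_{g,p+q}$ be the mapping class group of $\Sigma$ relative to its boundary. As a $\Gamma$-module, $V$ is an iterated extension of trivial modules and the symplectic module of rank $2g$. So $\Gamma$ acts trivially on $\Lambda^kV$, which we identify with $\Q$ by an integral generator.

The graph $c$ is a quotient of $Z$. Two points $\zeta,\zeta'\in Z$ with the same image in $c$ define an element $(\zeta,\zeta')\in\pi$. These elements generate $\pi$, with relations $(\zeta,\zeta')(\zeta',\zeta'')=(\zeta,\zeta'')$. A minimal set of pairs generating the equivalence relation has $k$ elements and is a basis of $\pi$.

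A \emph{family} is a map $c:S\to\CF_{p,q}(g)$ from a finite connected complex. It gives a bundle of surfaces $\Sigma_S\to S$ containing $S\times Z$, hence a map $S\to B\Gamma$. For a space $X$ over $S$, the Serre spectral sequence gives $H^{j+1}(\Sigma_X,X\times Z)=H^j(X;V)$. The coboundary of this pair is therefore a natural map
$$\delta:H^j(X\times Z)\longrightarrow H^j(X;V).$$

\subsubsection{The operations}\label{ops}
Let $\Map(c,M)$ be the space of pairs formed by a point $s\in S$ and a map $c_s\to M$. Restriction to the incoming circles is an embedding $\rho_{in}$ into $S\times\LM^p$, with an oriented tubular neighbourhood over $S$. For $z\in H_n(S)$ and $x\in H_*(\LM^p)$, the operation of \cite{Ch} is
$$\mu(z)(x)=\pm\,\rho_{out*}\,\rho_{in}^!(z\times x),$$
where $\rho_{in}^!$ is the Thom collapse followed by the Thom isomorphism.

It is convenient to record also the values at the points $o_j$. This gives an embedding of codimension $kd$
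$$\iota:\Map(c,M)\longrightarrow S\times\Map(Z,M)=S\times\LM^p\times M^q.$$
It is the graph of a map to $M^q$ followed by $\rho_{in}\times\mathrm{id}$, so $\rho_{in}^!(z\times x)=\pm\iota^!(z\times x\times[M])$. If $\iota_!$ denotes the Gysin morphism in cohomology, we get for $\psi\in H^*(\LM^q)$
\begin{equation}\label{pairing}
\langle\psi,\mu(z)(x)\rangle=\pm\langle\iota_!\rho_{out}^*\psi,\ z\times x\times[M]\rangle.
\end{equation}
Let $\tau$ be the Thom class of $\iota$. Over a single point $s$, it is the pull-back of the Thom class of $M^k\subset(M\times M)^k$ by evaluation at $k$ pairs forming a basis of $\pi$. Signs written $\pm$ depend only on degrees and orientation conventions.

\subsection{Some classes of mapping class groups}\label{classes}
Let $q=1$, so that $k=2g+p$. Let $1_i\in H^0(Z)$ and $t_i\in H^1(Z)$ be the generators belonging to the $i$-th incoming circle. Applying $\delta$ over $B\Gamma$ gives
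$$b_i=\delta(1_i)\in H^0(\Gamma;V),\qquad \xi_i=\delta(t_i)\in H^1(\Gamma;V).$$
We multiply such classes using the exterior product on coefficients. For $a\in\Q^p$ and $I\subset\{1,\dots,p\}$, put $\xi(a)=\sum a_i\xi_i$ and
$$D_I(a)=\Big(\prod_{i\in I}b_i\Big)\frac{\xi(a)^{k-|I|}}{(k-|I|)!}\ \in\ H^{k-|I|}(\Gamma;\Lambda^kV)=H^{k-|I|}(\Gamma).$$

\subsubsection{\bf Definition} {\it We denote by $\mathcal D_r\subset H^*(\Gamma)$ the linear span of all products $D_{I_1}(a_1)\cdots D_{I_r}(a_r)$ with $a_1,\dots,a_r\in\Q^p$.}

\section{Homogeneous spaces}

In this section $M=G/K$ is of odd type and rank $r$.

\subsection{Cohomology of the loop space}
Choose polynomial generators $y_1,\dots,y_l$ of $H^*(BG)$ such that $y_1,\dots,y_r$ restrict to zero on $BK$ and the others restrict to polynomial generators. Write $\deg y_e=d_e+1$, so that $d_e$ is odd. By Cartan's model \cite{GHV}, $H^*(M)$ is an exterior algebra on classes $v_1,\dots,v_r$, where $v_e$ pulls back to the suspension of $y_e$ in $H^{d_e}(G)$. We normalize so that $\langle v_1\cdots v_r,[M]\rangle=1$.

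The pull-back of $v_e$ by evaluation $S^1\times\LM\to M$ has the form $1\times v_e+t\times w_e$, where $t$ generates $H^1(S^1)$. This defines classes $v_e$ and $w_e$ on $\LM$.

\subsubsection{\bf Lemma}\label{loop} {\it The components of $\LM$ are indexed by the abelian group $\pi_1M$. The cohomology of each is free graded commutative on the $v_e$ and on the $w_e$ with $d_e>1$. The remaining $w_e$ are locally constant functions whose joint values form a lattice of full rank. The fibration $\Map(Z,G)\to\Map(Z,M)$ is injective in cohomology.}

\medskip
\noindent{\bf Proof.} As $G$ and $K$ are connected, $M$ is a simple space and $\pi_1G\to\pi_1M$ is onto. Rationally $M$ is the product of the $K(\Q,d_e)$. Hence the $w_e$ with $d_e=1$ are coordinates on $\pi_1M\otimes\Q$, and the other $w_e$ restrict to polynomial generators on each component of $\Omega M$. The Leray--Hirsch theorem for $\LM\to M$ gives the cohomology. The same description holds for $G$, and the generators for $M$ pull back to some of the generators for $G$. $\square$

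\subsection{Flat bundles}
Fix a family $c$ over $S$. With $ev$ the evaluation map on $S\times\Map(Z,M)\times Z$, set
$$\Xi_e=\delta(ev^*v_e)\in H^{d_e}(S\times\Map(Z,M);V),\qquad 1\leq e\leq r.$$
We shall express $\iota_!(1)$ by these classes, after moving the problem to a finite dimensional space.

Let $E\to S$ be the bundle with fibre $\Hom(\pi,G)\cong G^k$, and let $E_K\subset E$ be the sub-bundle with fibre $\Hom(\pi,K)$. The normal space to $E_K$ at the trivial homomorphism is $V\otimes T_{K}M$. So the normal bundle is oriented and has a Thom class $\tau_K$ of degree $kd$.

The space $\Sigma_E$ carries a tautological $G$-bundle, flat along the surfaces and trivialized over $E\times Z$. Its relative characteristic classes $y_e$ are elements
$$A_e\in H^{d_e+1}(\Sigma_E,E\times Z)=H^{d_e}(E;V),\qquad 1\leq e\leq l.$$
They are a version in families of the classes of M. Atiyah and R. Bott \cite{AB}.

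\subsubsection{\bf Lemma}\label{dual} {\it The image of $\tau_K$ in $H^{kd}(E)$ is $\pm\prod_{e=1}^rA_e^k/k!$.}

\medskip
\noindent{\bf Proof.} On a fibre $G^k$, the $k$ components of $A_e$ are, up to sign, the suspensions of $y_e$ on the $k$ factors. Together these freely generate $H^*(G^k)$. By the Leray--Hirsch theorem with local coefficients, every class on $E$ can be written uniquely as
$$\sum_{j}\langle u_j,A_1^{j_1}\cdots A_l^{j_l}\rangle,\qquad u_j\in H^*(S;\Lambda^{j_1}V^*\otimes\dots\otimes\Lambda^{j_l}V^*).$$
The same holds for classes with coefficients in $V$. In these terms, multiplication by $A_e$ raises $j_e$ by one. Up to a non-zero scalar, it is induced by the map
$$\Lambda^{j_e}V^*\longrightarrow\Lambda^{j_e+1}V^*\otimes V$$
which multiplies by the canonical element of $V^*\otimes V$. Following this map by contraction gives $\pm(k-j_e)$ times the identity. For $j_e<k$ it is thus a split injection of local systems, and is injective in cohomology.

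Let $e\leq r$. Over $E_K$ the tautological bundle and its trivialization reduce to $K$, so $A_e$ vanishes there, and $\tau_KA_e=0$. Hence the expansion of the image of $\tau_K$ has $u_j=0$ unless $j_1=\dots=j_r=k$. Since $d=d_1+\dots+d_r$, the only possible term is a constant multiple of $\prod_{e\leq r}A_e^k/k!$. The constant is $\pm1$, because on a fibre the class dual to $K^k$ is the product of the $k$ pull-backs of $v_1\cdots v_r$. $\square$

\subsubsection{Holonomy}\label{hol}
Put $X=S\times\Map(Z,G)$. Let $f:X\to S\times\Map(Z,M)$ be the projection and $Y=f^{-1}(\Map(c,M))$. To $(s,\gamma)\in X$ we associate the homomorphism
$$\rho:\pi\to G,\qquad\rho(\zeta,\zeta')=\gamma(\zeta)^{-1}\gamma(\zeta').$$
This defines a map $\sigma:X\to E$ over $S$, with $\sigma^{-1}(E_K)=Y$.

The map $\sigma$ is continuous. Indeed, when $s$ moves slightly, each vertex opens into a tree of short edges. The element $(\zeta,\zeta')$ becomes a product $(\zeta_0,\zeta_0')\cdots(\zeta_j,\zeta_j')$ of bounded length, where $\zeta_0$ is close to $\zeta$, each $\zeta_i'$ is close to $\zeta_{i+1}$, and $\zeta_j'$ is close to $\zeta'$.

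The flat bundle on $c_s$ with holonomy $\rho$ is obtained from $Z\times G$ by gluing $(\zeta,h)$ to $(\zeta',\rho(\zeta,\zeta')^{-1}h)$. The map $(\zeta,h)\mapsto\gamma(\zeta)h$ respects this gluing and is continuous in $(s,\gamma)$. So the pull-back by $\sigma$ of the tautological bundle is the product bundle $\Sigma_X\times G$, and its trivialization over $X\times Z$ is given by $\gamma$.

\subsubsection{\bf Proposition}\label{euler} {\it We have $f^*\tau=\pm\sigma^*\tau_K$ in $H^{kd}(X,X-Y)$, and
$$\iota_!(1)=\pm\prod_{e=1}^r\Xi_e^k/k!.$$}

\noindent{\bf Proof.} As $f$ is a fibration, the preimage of the tubular neighbourhood of $\iota$ is, up to weak equivalence of pairs, the pulled back disc bundle over $Y$. Thus $f^*\tau$ is a Thom class, and an element of $H^{kd}(X,X-Y)\cong H^0(Y)$ is determined by its restrictions over the points of $S$.

Fix $s$ and a basis of $\pi$ formed by $k$ pairs. Over $s$, both classes are pulled back from $(G\times G)^k$ by evaluation at these pairs. On each factor $G\times G$, the first comes from the Thom class of the diagonal of $M$ through $(h,h')\mapsto(hK,h'K)$. The second comes from the Thom class of the base point through $(h,h')\mapsto h^{-1}h'K$. Both are Thom classes of the connected submanifold $\{h^{-1}h'\in K\}$, so they agree up to sign. The sign is locally constant in $s$, hence constant.

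For a product bundle with a trivialization $\gamma$ over a subspace, the relative class $y_e$ is the coboundary of the pull-back by $\gamma$ of the suspension of $y_e$, up to sign. By \ref{hol} this gives $\sigma^*A_e=\pm f^*\Xi_e$ for $e\leq r$. Lemma \ref{dual} now gives the formula for $\iota_!(1)$ after applying $f^*$, which is injective by Lemma \ref{loop}. $\square$

\subsection{One output}
Let $q=1$. We write $v_{e,i}$ and $w_{e,i}$ for the classes of the $i$-th factor of $\LM^p$, and $v_{e,o}$ for those of the factor $M$. As $\delta(1)=0$, we have
\begin{equation}\label{Xi}
\Xi_e=\sum_{i=1}^p b_i\times(v_{e,i}-v_{e,o})+\sum_{i=1}^p\xi_i\times w_{e,i}.
\end{equation}
The class in $\pi_1M$ of the outgoing loop is the sum of those of the incoming loops. By Lemma \ref{loop}, the following formula therefore determines the operation.

\subsubsection{\bf Theorem}\label{formula} {\it For $z\in H_*(\CF_{p,1}(g))$, $x\in H_*(\LM^p)$ and every polynomial $P$,
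$$\big\langle P(v_e,w_e),\mu(z)(x)\big\rangle=\pm\Big\langle\prod_{e=1}^r\frac{\Xi_e^{\,2g+p}}{(2g+p)!}\cdot P\Big(v_{e,o},\sum_iw_{e,i}\Big),\ z\times x\times[M]\Big\rangle,$$
where $\Xi_e$ is given by \eqref{Xi}.}

\medskip
\noindent{\bf Proof.} Represent $z$ by a family. We have $\rho_{out}^*v_e=\iota^*v_{e,o}$. Over $\Map(c,M)$ the class $ev^*v_e$ extends to the bundle of surfaces, so its integral along their boundaries is zero. This says that $\rho_{out}^*w_e=\iota^*\sum_iw_{e,i}$. The result follows from \eqref{pairing}, the projection formula and Proposition \ref{euler}. $\square$

\subsubsection{\bf Corollary}\label{criterion} {\it The operation $\mu(z)$ is zero if and only if the image of $z$ in $H_*(\Gamma)$ annihilates $\mathcal D_r$.}

\medskip
\noindent{\bf Proof.} Write $\mathbf w_e=(w_{e,1},\dots,w_{e,p})$. Expanding \eqref{Xi} gives
$$\Xi_e^k/k!=\sum_I\pm D_I(\mathbf w_e)\prod_{i\in I}(v_{e,i}-v_{e,o}),$$
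so the condition is sufficient. Conversely, take $P=v_1\cdots v_r$. The linear form $x\mapsto\langle P,\mu(z)(x)\rangle$ is then, up to signs, the class
\begin{equation}\label{top}
\sum_{I_1,\dots,I_r}\pm\big\langle D_{I_1}(\mathbf w_1)\cdots D_{I_r}(\mathbf w_r),z\big\rangle\prod_e\prod_{i\in I_e}v_{e,i}\ \in H^*(\LM^p).
\end{equation}
Each bracket is a polynomial in the $w_{e,i}$. By Lemma \ref{loop}, the class vanishes only if all these polynomials do. $\square$

\medskip
This proves part ii) of the theorem of the introduction.

\subsection{Several outputs}

\subsubsection{\bf Theorem}\label{several} {\it If $q\geq2$, then $\mu_{n,p,q}(g)=0$.}

\medskip
\noindent{\bf Proof.} Let $\lambda_j\in\pi$ be the $j$-th outgoing circle, based at $o_j$. It is fixed by $\Gamma$. Starting from the first outgoing circle, one can collapse $\Sigma$ onto a graph containing $o_1$ and all the other boundary circles. So $\lambda_2,\dots,\lambda_q$ are part of a basis of $\pi$, and evaluation on them is a fibration $E\to G^{q-1}$.

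Let $PG$ be the space of free paths in $G$, and put
$$\widetilde E=\{(\rho,h_2,\dots,h_q)\in E\times PG^{q-1}:\ h_j(1)=h_j(0)\rho(\lambda_j)^{-1}\}.$$
The projections of $\widetilde E$ to $E$ and to $PG^{q-1}$ are fibrations. Let $\widetilde E_K$ be the preimage of $E_K$.

Choose a path $\beta$ in $G$ from $1$ to a point outside $K$. The identity of $PG$ is homotopic to $h\mapsto h(0)\beta$. Lifting this homotopy, we deform the identity of $\widetilde E$ to a map with values in $\widetilde E-\widetilde E_K$. Hence $H^*(\widetilde E,\widetilde E-\widetilde E_K)\to H^*(\widetilde E)$ is zero, and so is the Gysin morphism of $\widetilde E_K\subset\widetilde E$.

Given $(s,\gamma)\in X$, transport the frame $(o_j,1)$ of the flat bundle along the $j$-th outgoing circle, and read the result in the product structure of \ref{hol}. This is a path $h_j$ from $\gamma(o_j)$ to $\gamma(o_j)\rho(\lambda_j)^{-1}$. We obtain a lift $\widetilde\sigma:X\to\widetilde E$ of $\sigma$. On $\widetilde E_K$ the paths $h_jK$ are loops in $M$, and on $Y$ they are the last $q-1$ outgoing loops.

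Let $\psi\in H^*(\LM^q)$ come from the last $q-1$ factors. We have just seen that its pull-back to $Y$ comes from $\widetilde E_K$. By Proposition \ref{euler}, $\widetilde\sigma$ preserves Thom classes up to sign. Therefore $f^*\iota_!\rho_{out}^*\psi=0$, and so $\iota_!\rho_{out}^*\psi=0$.

It remains to allow classes of the first output. Fix the components of the inputs and of the last $q-1$ outputs. They determine the component of the first output. Its classes $v_e$ are restricted from $S\times\Map(Z,M)$. Its class $w_e$ is $\sum_iw_{e,i}$ minus the classes $w_e$ of the other outputs, as in the proof of Theorem \ref{formula}. By the projection formula, $\iota_!\rho_{out}^*$ vanishes on every class supported on one component of $\LM^q$. We conclude by \eqref{pairing}. $\square$

\section{Nilpotent Lie algebras}

From now on $q=1$ and $g\geq1$. To decide whether a class of $\mathcal D_r$ vanishes we may use real coefficients, and we do so until section \ref{conseq}.

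\subsection{A symplectic representation}\label{symp}
Let $Z_0\subset Z$ be the set of the $p+1$ marked points, and let $L=H^1(\Sigma,Z_0)$. There is an exact sequence of $\Gamma$-modules
$$0\to V\to L\to H^1(Z,Z_0)=\R^p\to0.$$
Its long exact sequence is that of the triple $(\Sigma,Z,Z_0)$ over $B\Gamma$. Hence $\xi(a)$ is, up to a fixed sign, the image of $a\in\R^p$ by the connecting morphism.

Glue to $\Sigma$ a sphere with $p+1$ holes, and choose in that sphere a tree joining the marked points. This identifies $L$ with the first cohomology of a closed surface of genus $g+p$, so $\Gamma$ preserves a symplectic form on $L$. The vector $b_i$ is Poincar\'e dual to the $i$-th incoming circle. The $b_i$ span an isotropic subspace $U$, fixed pointwise by $\Gamma$, and $V=U^\perp$.

Choose a rational isotropic complement $T$ of $V$, and identify it with $\R^p$ with its basis $t_1,\dots,t_p$. Put $H=(U\oplus T)^\perp\cong V/U$ and choose a basis $h_1,\dots,h_{2g}$ of $H$. The subgroup of $\Sp(L)$ fixing $U$ pointwise is $N\rtimes\Sp(H)$, where $N$ is the unipotent group with Lie algebra
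$$\n=\{A\in\mathfrak{sp}(L):AU=0,\ AV\subset U\}.$$
For $a\in T$, define linear forms $\phi^\alpha(a)$ and $\omega(a,t_i)$ on $\n$ by
\begin{equation}\label{forms}
Aa=\sum_{\alpha=1}^{2g}\phi^\alpha(a)(A)\,h_\alpha+\sum_{i=1}^p\omega(a,t_i)(A)\,b_i .
\end{equation}
Then $\omega$ extends to a symmetric bilinear map $T\times T\to\n^*$. The $\phi^\alpha(t_i)$ and the $\omega(t_i,t_j)$ with $i\leq j$ form a basis of $\n^*$.

In the Chevalley--Eilenberg complex the $\phi^\alpha(a)$ are closed, and $d\omega(a,a')$ is a combination of products $\phi^\alpha(a)\phi^{\alpha'}(a')$. We give $\phi$ the bidegree $(1,0)$ and $\omega$ the bidegree $(0,1)$, so that $H^*(\n)$ is bigraded. We set
$$\Phi(a)=\phi^1(a)\cdots\phi^{2g}(a).$$
The homogeneous space $N=(N\rtimes\Sp(H))/\Sp(H)$ is contractible, and its invariant forms are $(\Lambda\n^*)^{\Sp(H)}$. They descend to the associated flat bundle over $B\Gamma$. This gives a ring morphism
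$$\kappa:H^*(\n)^{\Sp(H)}\longrightarrow H^*(\Gamma).$$

\subsubsection{\bf Proposition}\label{invariant} {\it We have $D_I(a)=\pm\kappa\big(\Phi(a)\prod_{i\notin I}\omega(a,t_i)\big)$. Hence $\mathcal D_r$ is spanned by the images of the closed forms $\Phi(a_1)\cdots\Phi(a_r)\,\Omega$, where $\Omega$ is a product of forms $\omega(a_e,t)$ with $1\leq e\leq r$ and $t\in T$.}

\medskip
\noindent{\bf Proof.} The vector $a\in T$ is fixed by $\Sp(H)$. So the orbit map $N\to a+V$ is equivariant, and its differential is an invariant $V$-valued one-form representing $\pm\xi(a)$. At the identity this form is given by \eqref{forms}. Multiply its $(k-|I|)$-th divided power by $\prod_{i\in I}b_i$. The only surviving term is the one which uses each $h_\alpha$, and each $b_i$ with $i\notin I$, exactly once. $\square$

\subsection{The vanishing range}

\subsubsection{Kostant's theorem}
Let $\mathfrak l\oplus\n$ be the Levi decomposition of a standard parabolic subalgebra of a complex semisimple Lie algebra, and let $\varrho$ be half the sum of the positive roots. For $w$ in the Weyl group, let $\Delta_w$ be the set of positive roots $\beta$ with $\langle w\varrho,\beta\rangle<0$. By \cite[Theorem 5.14]{Ko}, $H^*(\n)$ is a direct sum of irreducible $\mathfrak l$-modules, one for each $w$ such that $\Delta_w$ consists of roots of $\n$. This module has highest weight $w\varrho-\varrho$. It is generated by the product of the duals of the root vectors of $\Delta_w$.

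\subsubsection{\bf Theorem}\label{vanish} {\it The space $\mathcal D_r$ is zero in degrees less than $2gr+R$.}

\medskip
\noindent{\bf Proof.} The complexification of our $\n$ is the nilradical of a parabolic subalgebra of $\mathfrak{sp}_{2g+2p}$ with Levi factor $\mathfrak{gl}_p\times\mathfrak{sp}_{2g}$. The Levi factor preserves the bigrading. In the usual coordinates $\varrho=(g+p,\dots,2,1)$. The forms $\phi$ correspond to the roots $\varepsilon_i\pm\varepsilon_j$ with $i\leq p<j$. The forms $\omega$ correspond to the roots $\varepsilon_i+\varepsilon_j$ with $i\leq j\leq p$.

Suppose that the summand of $w$ contains a non-zero $\Sp(H)$-invariant class. Then the last $g$ coordinates of $w\varrho$ are $(g,\dots,1)$, and so the first $p$ have absolute value greater than $g$. Let $\nu$ be the number of negative ones. A root $\varepsilon_i\pm\varepsilon_j$ of the first kind lies in $\Delta_w$ exactly when the $i$-th coordinate is negative. A root of the second kind lies in $\Delta_w$ whenever both of its coordinates are negative. The summand thus has bidegree $(2g\nu,j)$ with $j\geq\nu(\nu+1)/2$.

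The forms of Proposition \ref{invariant} have first degree $2gr$, which forces $\nu=r$ because $g\geq1$. They are therefore exact when their second degree is less than $R$. $\square$

\medskip
With Corollary \ref{criterion}, this proves part iii).

\section{Non-trivial operations}

By Proposition \ref{invariant}, for any $a_1,\dots,a_r\in\Q^p$ the space $\mathcal D_r$ contains the class of degree $2gr+R$
$$\Theta(a_1,\dots,a_r)=\kappa\Big(\prod_{e}\Phi(a_e)\prod_{e\leq e'}\omega(a_e,a_{e'})\Big).$$
We have to find a family of reduced diagrams on which it is non-zero. A family of surfaces is not enough, since the space of chord diagrams is not a model of $B\Gamma$ in general \cite{Go}.

\subsection{From configurations to diagrams}
The following construction is in the spirit of the slit models of C.-F. B\"odigheimer \cite{Bo}. Let $c_0$ be a reduced diagram of genus $g$ with one input and one output, for instance the one given by $g$ consecutive pairs of crossing chords on a circle.

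The thickening $F$ of $c_0$ is a union of flat rectangles $\epsilon\times[0,2]$, one for each edge $\epsilon$. The incoming circle is at height $0$, the graph at height $1$ and the outgoing circle at height $2$. The horizontal and vertical directions are defined away from the vertices. Choose an open subsurface $F^\circ\subset F$, diffeomorphic to a once-punctured surface of genus $g$, which avoids the boundary and the vertices.

Let $\Conf_m$ be the space of ordered configurations of $m$ points in $F^\circ$. Cut $F$ along a short horizontal slit centred at each point, and mark the middle of its lower lip. We regard the slits as the incoming circles $1,\dots,m$, and the old incoming circle as number $p=m+1$. The resulting bundle of surfaces gives a map $\Conf_m\to B\Gamma_{g,p+1}$.

\subsubsection{\bf Proposition}\label{slits} {\it This map factors through $\CF_{m+1,1}(g)$ up to homotopy.}

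\medskip
\noindent{\bf Proof.} Let $S\subset\Conf_m$ be a compact polyhedron whose inclusion is a homotopy equivalence. Choose $\delta_0>0$ such that the points of each $s=(s_1,\dots,s_m)\in S$ are at distance more than $\delta_0$ from one another, from the vertices and from $\partial F$. Let $\ell_i$ be the horizontal slit centred at $s_i$ of length
$$|\ell_i|=\exp\big(-B\cdot\mathrm{height}(s_i)\big).$$
We take the constant $B$ so large that $m\exp(-B\delta_0/2)<1$, and that the total length of the slits is less than $\delta_0/4$ and less than the length of every edge of $c_0$. The slits are then disjoint. Let $F_s$ be the slit surface.

From a point of the outgoing circle, descend vertically until the boundary of $F_s$ is reached. We discard the finitely many starting points for which this path meets a vertex, a marked point or the end of a slit. The other paths are disjoint arcs between the outgoing and the incoming boundary, and they fall into finitely many isotopy classes. Give each class as weight the measure of its set of starting points. Each arc keeps its isotopy class under a small change of $s$, and the total weight is constant. So the weighted system depends continuously on $s$. By \ref{arcs}, it remains to show that it fills $F_s$.

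The slits are too short to block all the vertical lines through an edge of $c_0$. Hence each edge is crossed by an arc of our system which descends to height $0$. Choose one such arc for each edge. These arcs cut $F$ into discs, and each slit lies inside one of the discs.

Next we show that each slit $\ell_i$ is reached by an arc. Suppose that an upward vertical line from $\ell_i$ meets $\ell_j$. Since $s_i$ and $s_j$ are more than $\delta_0$ apart, their heights differ by at least $\delta_0/2$. So $|\ell_j|\leq\exp(-B\delta_0/2)|\ell_i|$. The upward flow preserves horizontal length. The part of $\ell_i$ hidden by other slits therefore has measure at most $m\exp(-B\delta_0/2)|\ell_i|<|\ell_i|$.

Thus in each of our discs, every slit is joined to the boundary of the disc by an arc. Cutting along one such arc for each slit again leaves discs. A system containing a filling system is filling, and the proof is complete. $\square$

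\subsubsection{\bf Lemma}\label{monodromy} {\it The group $\pi_1\Conf_m$ acts on $L$ through $N$. Moreover:

i) for $i\leq m$, the class $\phi^\alpha(t_i)$ is the pull-back $x_i^\alpha$, by the $i$-th projection, of $x^\alpha$, where $x^1,\dots,x^{2g}$ is a basis of $H^1(F^\circ)$ independent of $i$;

ii) a meridian of the diagonal $s_i=s_j$ acts by a central element of $N$, on which $\omega(a,a')$ takes the value $\pm(a_ia_j'+a_ja_i')$, with a universal sign.}

\medskip
\noindent{\bf Proof.} The quotient $V/U$ is the first cohomology of the surface with its boundary capped by discs. Braids act trivially on it, so they act through $N$.

Modulo $V$, the vector $t_i$ is dual to a closed curve which meets $\Sigma$ in an arc from the $i$-th slit to the outgoing circle. Modulo $U$, a braid changes this curve by the homology class of the loop described by $s_i$. This gives i).

Let $\mathsf T_i$, $\mathsf T_j$ and $\mathsf T_{ij}$ be the Dehn twists around the $i$-th slit, the $j$-th slit and both slits. As the slits remain horizontal, the monodromy of the meridian is $(\mathsf T_{ij}\mathsf T_i^{-1}\mathsf T_j^{-1})^{\pm1}$. The three twists act by the transvections of $b_i+b_j$, $b_i$ and $b_j$. The monodromy therefore sends $a$ to $a\pm(a_ib_j+a_jb_i)$, which gives ii). $\square$

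\subsection{A computation in configuration spaces}

\subsubsection{Totaro's spectral sequence}\label{totaro}
Consider the Leray spectral sequence of the inclusion $\Conf_m\to(F^\circ)^m$. By \cite[Theorems 1 and 2]{To}, its $E_2$ term is generated over $H^*((F^\circ)^m)$ by classes $\eta_{ij}=\eta_{ji}$ of bidegree $(0,1)$, dual to the meridians. They are subject to the Arnold relations and to $(x_i^\alpha-x_j^\alpha)\eta_{ij}=0$. The differential $d_2\eta_{ij}$ is the class of the diagonal $s_i=s_j$. Since $H^2(F^\circ)=0$, it is a combination of products $x_i^\alpha x_j^{\alpha'}$.

Additively, $E_2$ is a direct sum over the partitions of $\{1,\dots,m\}$ into blocks. A block carries a product of classes $\eta_{ij}$ along a spanning tree, and a class of $H^*(F^\circ)$, of degree $0$ or $1$.

We have $E_3=E_\infty$ by the weight argument of \cite[Theorem 3]{To}. Indeed, view $F^\circ$ as a smooth projective curve minus one point. Its group $H^1$ is pure of weight one, so $E_2^{i,j}$ is pure of weight $i+2j$. The differentials preserve weights, which only $d_2$ can do without being zero.

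\subsubsection{\bf Proposition}\label{nonzero} {\it Let $m=r(2g+r+1)$, and divide $\{1,\dots,m\}$ into sets $J_1,\dots,J_r$ of size $2g+r+1$. Put $a_e=\sum_{i\in J_e}t_i$. Then the pull-back of $\Theta(a_1,\dots,a_r)$ to $\Conf_m$ is non-zero.}

\medskip
\noindent{\bf Proof.} We say that the elements of $J_e$ have colour $e$. We first find the leading term of $\Theta$ in the spectral sequence.

The forms $\phi^\alpha(a_e)$ and $\omega(a_e,a_{e'})$, for $e\leq e'$, are linearly independent and generate a differential subalgebra of $\Lambda\n^*$. They are therefore a basis of the invariant one-forms of a quotient $N'$ of $N$, defined over $\Q$. The integral points of $N$ map onto a lattice of $N'$. The corresponding nilmanifold $W$ is a principal bundle over a torus $\mathbb T$ of dimension $2gr$, with fibre a torus of dimension $R$. The monodromy defines a map $\Conf_m\to W$, and $\Theta$ is the pull-back of the volume form of $W$.

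By Lemma \ref{monodromy} i), the composite $\Conf_m\to\mathbb T$ extends up to homotopy to $(F^\circ)^m$. After lifting this homotopy, we have a map from $\Conf_m\to(F^\circ)^m$ to $W\to\mathbb T$. It induces a morphism of multiplicative Leray spectral sequences. The volume class of $W$ has filtration $2gr$, and is represented by the product of all the degree one generators of base and fibre. Lemma \ref{monodromy} gives the images of these generators. Hence $\Theta$ has filtration at least $2gr$, and its image in $E_\infty^{2gr,R}$ is represented by a non-zero multiple of
$$\theta=\prod_{e,\alpha}\Big(\sum_{i\in J_e}x_i^\alpha\Big)\prod_{e\leq e'}\eta(e,e').$$
Here $\eta(e,e')$ is the sum of the $\eta_{ij}$ over the unordered pairs $\{i,j\}$ with colours $e,e'$. By \ref{totaro}, it is enough to show that $\theta$ is not in the image of $d_2$.

Call a monomial in the $x_i^\alpha$ and $\eta_{ij}$ \emph{perfect} if every index occurs in it exactly once. Equivalently, each of its blocks is a singleton with a class of degree $1$ or a pair with a class of degree $0$. Let $\mathcal J\subset E_2$ be the span of the other monomials. The perfect monomials form a basis of $E_2/\mathcal J$.

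The subspace $\mathcal J$ is stable under $d_2$. Indeed, a non-zero term of $d_2$ splits a block with a class of degree $0$ into two blocks with classes of degree $1$, and leaves the other blocks alone. If the result is perfect, the two new blocks are singletons, so the original monomial was perfect.

The image of $\theta$ in $E_2/\mathcal J$ is non-zero. A term of its expansion uses $2g+2+(r-1)=|J_e|$ indices of colour $e$, so perfect terms exist. A perfect term determines the summand chosen in each factor, so no cancellation occurs.

Now suppose that $\theta=d_2\theta'$. The group $\mathfrak S$ of colour preserving permutations acts on $E_2$, preserves $\mathcal J$ and fixes $\theta$. By averaging we may assume that it fixes $\theta'\in E_2^{2gr-2,R+1}$. There are only $R$ unordered pairs of colours. So a perfect monomial of this bidegree has two factors $\eta_{ij}$ and $\eta_{i'j'}$ with the same colours. An element of $\mathfrak S$ exchanges these two factors and fixes all the others. As they have odd degree, it sends the monomial to its negative. Hence $E_2/\mathcal J$ has no non-zero invariants in this bidegree. Then $\theta'\in\mathcal J$, so $\theta\in\mathcal J$, a contradiction. $\square$

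\subsubsection{\bf Remark}
For $r=1$, the group $N'$ is the Heisenberg group, a known quotient of surface braid groups (see \cite{BPS}). A class of degree $2g+1$ on $2g+2$ points can be read off from the computation of C.-F. B\"odigheimer and F. Cohen \cite{BC}. For an elliptic curve, the complex of perfect monomials was studied by R. Pagaria \cite{Pa}, who found many non-zero classes in it.

\subsection{Consequences}\label{conseq}

\subsubsection{\bf Theorem}\label{main} {\it Let $M$ be of odd type and rank $r$, and let $g\geq1$. If $n\geq2gr+R$ and $p>n+R$, then $\mu_{n,p,1}(g)\neq0$.}

\medskip
\noindent{\bf Proof.} By Corollary \ref{criterion}, we need a family with $p$ inputs on which some product $D_{I_1}(a_1)\cdots D_{I_r}(a_r)$ of degree $n$ is non-zero. For $n=2gr+R$ and $p=n+R+1=r(2g+r+1)+1$, Propositions \ref{slits} and \ref{nonzero} provide one. It suffices to pass from $(n,p)$ to $(n,p+1)$ and to $(n+1,p+1)$.

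Given a family over $S$, attach a new incoming circle at the outgoing marked point, and let the marked point of the new circle go once around it. This is a family over $S\times S^1$. Its exact sequence \ref{symp} is the direct sum of the old one and of that of a cylinder, on which the circle acts by a Dehn twist. So $V$ is replaced by $V\oplus\Q b_{p+1}$, the old classes $b_i,\xi_i$ are unchanged, and $\xi_{p+1}=\pm t\,b_{p+1}$, where $t$ generates $H^1(S^1)$. Therefore
$$D_{I\cup\{p+1\}}(a,1)=\pm D_I(a)\times1,\qquad D_I(a,1)=\pm D_I(a)\times t .$$
Using the first formula in all $r$ factors gives a non-zero product of degree $n$. Using the second in exactly one factor gives degree $n+1$. $\square$

\medskip
This completes the proof of the theorem of the introduction.

\subsubsection{\bf Corollary} {\it Let $g\geq1$ and let $z\in H_*(\CF_{p,1}(g))$ act non-trivially for some $M$ of odd type. Then the image of $z$ in $H_*(\Gamma_{g,p+1})$ is not a sum of classes coming from stabilizers of oriented non-separating curves. In particular it is non-zero, and is not in the image of genus stabilization.}

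\medskip
\noindent{\bf Proof.} On such a stabilizer, evaluation on the curve is an invariant linear form on $L$, which is zero on $U$ and non-zero on $V$. By \ref{symp}, the $b_i$ and $\xi_i$ then come from classes with coefficients in its kernel $V'\subset V$. As $\Lambda^kV'=0$, all the $D_I(a)$ restrict to zero, and Corollary \ref{criterion} applies. The image of a stabilization map fixes a curve in the added handle. $\square$

\subsubsection{\bf Corollary} {\it For every $g\geq1$, the group $H_{2g+1}(\CF_{2g+3,1}(g))$ is not contained in the sub-prop generated by the classes of genus less than $g$.}

\medskip
\noindent{\bf Proof.} Take $M=S^3$, and recall that the operations are compatible with gluing \cite{Ch}. Consider a connected composite of genus $g$ of classes of lower genus, and suppose that it acts non-trivially. By Theorem \ref{several} all its factors have one output. So they are glued along a tree and their genera $g_i$ add up to $g$. At least two factors have positive genus, and each such factor has degree at least $2g_i+1$ by Theorem \ref{vanish}. The composite thus has degree at least $2g+2$. But some class of degree $2g+1$ acts non-trivially, by Theorem \ref{main}. $\square$

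\subsection{Odd spheres}
We end with an explicit value of the first operation of genus $g$. Let $M=S^d$ with $d\geq3$ odd, so that $H^*(\LM)=\Lambda(v)\otimes\Q[w]$. Let $[pt]$, $[M]$ and $u$ be the homology classes dual to $1$, $v$ and $vw$. The class $[M]$ is the unit of the loop product.

\subsubsection{\bf Proposition} {\it For every $g\geq1$ there is a class $z\in H_{2g+1}(\CF_{2g+3,1}(g))$ such that, for all odd $d\geq3$,
$$\mu(z)\big([pt]\times\underbrace{u\times\dots\times u}_{2g+1}\times[M]\big)=\pm[M].$$}

\noindent{\bf Proof.} Put $m=2g+2$. The left hand side has degree $d$, so it is a multiple of $[M]$. For $i\leq m$, let $\Theta_i$ be the coefficient of the monomial $\prod_{j\leq m,\,j\neq i}a_j$ in the polynomial $a\mapsto\kappa(\Phi(a)\omega(a,t_i))$. By \eqref{top} and Proposition \ref{invariant}, the multiple is $\pm\langle\Theta_1,z\rangle$. After relabelling the inputs and rescaling $z$, it is enough to show that $\sum_i\Theta_i$ is non-zero on $\Conf_m$.

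This sum is the coefficient of $a_1\cdots a_m$ in the polynomial $\Theta(a)$, which is homogeneous of degree $m$. It is therefore equal to
$$\sum_{J\subset\{1,\dots,m\}}(-1)^{m-|J|}\,\Theta\Big(\sum_{i\in J}t_i\Big).$$
The leading term of each summand is found as in the proof of Proposition \ref{nonzero}. If $J$ is a proper subset it lies in $\mathcal J$, because an index is missing. So the leading term of the sum is $\mathfrak S$-invariant and is congruent to a non-zero multiple of $\theta$ modulo $\mathcal J$. The end of that proof shows that it is not in the image of $d_2$. $\square$

\end{document}
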